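# Global attractor and nonlinear stability of a hybrid chameleon scenario

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quintessence and phantom fields with an exponential potential and an exponential conformal coupling to matter. Although the phase space is not compact, we prove that every expanding flat Friedmann solution converges to a fixed point, for any number of fields and any slopes and couplings. For the hybrid chameleon model of Nozari and Rashidi we find the necessary and sufficient condition for the chameleon (scaling) solution to attract all of them, and, for dust, the exact range in which it is phantom. We then remove all symmetry assumptions. Whenever the dust attractor accelerates, each Friedmann solution tending to it is stable under small inhomogeneous perturbations in the full nonlinear theory. In the phantom range, a perturbed universe which starts in the matter era crosses the phantom divide on every matter world line and ends in a big rip with a nonzero matter fraction.

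**PACS numbers:** 98.80.Jk, 95.36.+x, 04.20.Ex

**Key Words:** Chameleon Cosmology; Quintom; Global Attractor; Nonlinear Stability

## I. Introduction

The expansion of the universe is accelerating [1], and recent baryon acoustic oscillation data have renewed interest in dark energy whose equation of state crosses $-1$ [2]. A simple model of such a crossing is the quintom, made of one canonical and one phantom field [3]. Dark energy may also couple to matter, as in coupled quintessence [4] and chameleon theories [5].

Nozari and Rashidi [6] combined these ideas in a hybrid chameleon model. They concluded that a chameleon dominated fixed point **Q** is a stable attractor and that the phantom divide is crossed. Their stability analysis is local and restricted to homogeneous solutions. Their crossing is obtained from an ansatz for the scale factor and the fields.

Related work has gone in three directions.

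First, quintom models without matter coupling have been analyzed by linearization, monotone functions and compactification [7–9], and a matter coupled quintom has recently been fitted to data [10]. For a single phantom field with constant coupling the scaling solution is unstable [11], although phenomenological interactions can give stable ones [12].

Second, global attraction has been proved for canonical fields with exponential potentials [13, 14]. There the Friedmann constraint bounds the phase space, which it does not do for a quintom.

Third, future stability without symmetry is known for power-law solutions driven by a canonical field [15] and for dust with a cosmological constant [16], where the dust becomes negligible. The Einstein–de Sitter universe has also been treated recently [17]. In accelerated scaling solutions the dust never becomes negligible, and its sub-horizon perturbations can grow [18]. It has moreover been argued that inhomogeneities can prevent a big rip [19].

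To our knowledge, neither a global attraction criterion for the coupled hybrid model nor the nonlinear stability of a phantom scaling solution has been established. We prove both.

Section II gives the field equations. In section III we prove convergence of all expanding flat Friedmann solutions, determine when **Q** attracts all of them, and correct the equation of state reported for **Q** in [6]. In section IV we prove stability without symmetry and deduce the crossing and the big rip.

## II. The setup

We use $8\pi G=1$ and signature $(-+++)$. Let $\Phi$ be a finite collection of scalar fields with a constant nondegenerate kinetic form $\langle\ ,\ \rangle$ of any signature. The action is

$$\int d^4x\sqrt{-g}\,\Big[\tfrac12R-\tfrac12\langle\partial_\nu\Phi,\partial^\nu\Phi\rangle-V\Big]+S_m[e^{2\chi}g],\tag{1}$$

with

$$V=V_0e^{-\sqrt6\langle\lambda,\Phi\rangle},\qquad V_0>0,\qquad \chi=-\sqrt6\langle\mu,\Phi\rangle.\tag{2}$$

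The hybrid chameleon model is the case $\Phi=(\phi,\varphi)$, $\langle\Phi,\Phi\rangle=\phi^2-\varphi^2$, with

$$V=V_0e^{-\sqrt6(m\phi+n\varphi)},\qquad \chi=\beta(\phi+\varphi).\tag{3}$$

Let the matter have Einstein frame density $\rho>0$ and pressure $\omega\rho$, where $-1<\omega<1$, and put $h=(1-\omega)/2$. In a flat Friedmann–Robertson–Walker (FRW) universe,

$$\begin{aligned}
3H^2&=\tfrac12\langle\dot\Phi,\dot\Phi\rangle+V+\rho,\qquad \dot H+3H^2=V+h\rho,\\
\ddot\Phi+3H\dot\Phi&=\sqrt6\,[\lambda V+(1-3\omega)\mu\rho],\\
\dot\rho+3H(1+\omega)\rho&=(1-3\omega)\rho\dot\chi .
\end{aligned}\tag{4}$$

We put these equations in the Toda-like form familiar from multidimensional cosmology [20]. For vectors $p=(p_0,\vec p\,)$ define $p\cdot q=p_0q_0-\langle\vec p,\vec q\,\rangle$, and set

$$p=a^3\Big(H,\frac{\dot\Phi}{\sqrt6}\Big),\quad U_1=\frac{a^6V}{3},\quad U_2=\frac{a^6\rho}{3},\quad v_1=(1,\lambda),\quad v_2=\big(h,(1-3\omega)\mu\big).$$

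With $d\tau=3\,dt/a^3$, and a prime for $d/d\tau$, equations (4) become

$$p'=U_1v_1+U_2v_2,\qquad U_A'=2(v_A\cdot p)\,U_A,\qquad p\cdot p=U_1+U_2\equiv U,\tag{5}$$

where $A=1,2$. For the hybrid model,

$$v_1=(1,m,-n),\qquad v_2=(h,-b,b),\qquad b=(1-3\omega)\beta/\sqrt6 .\tag{6}$$

The autonomous system (18)–(21) of [6] has the same form, once the misprint $3x/2$ in its equation (19) is read as $3y/2$. However, it has $b=-\omega\beta/\sqrt6$, so its coupling vanishes for dust. Results 1 and 2 below hold for every $b$ and therefore cover both versions.

## III. Cosmological dynamics

For $H>0$ we use the dimensionless variables $\xi=(1,X)=p/p_0$ and $\Omega_A=U_A/p_0^2$. In the notation of [6], $X=(x,y)$, $\Omega_1=z^2$ and $\Omega_2=u^2$. They satisfy

$$\frac{d\xi}{d\ln a}=3\sum_A\Omega_A(v_A-v_{A0}\,\xi),\qquad
\frac{d\Omega_A}{d\ln a}=6\Omega_A(v_A\cdot\xi-\Omega_1-h\Omega_2),\tag{7}$$

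with the constraint $\Omega_1+\Omega_2=1-\langle X,X\rangle$. The effective equation of state is

$$\omega_{\rm eff}=1-2(\Omega_1+h\Omega_2)=-1+2\langle X,X\rangle+(1+\omega)\Omega_2 .\tag{8}$$

The dynamics is governed by one quadratic polynomial $f$, defined by

$$w=v_2-v_1,\qquad v(\theta)=v_1+\theta w,\qquad f(\theta)=v(\theta)\cdot v(\theta).\tag{9}$$

We write $\Delta=w\cdot w$ for its leading coefficient and $f_\theta$ for its derivative. If $\Delta\ne0$, we denote the zero of $f_\theta$ by $\theta_*$ and put $v_*=v(\theta_*)$, $f_*=f(\theta_*)$. Then $v_*\cdot w=0$ and $v_*\cdot v_A=f_*$.

At a fixed point with $\Omega_1+\Omega_2>0$, put $\theta=\Omega_2/(\Omega_1+\Omega_2)$. The first of equations (7) and the constraint give

$$\xi=\frac{v}{v_0},\qquad(\Omega_1,\Omega_2)=\frac{f}{v_0^2}(1-\theta,\theta),\qquad\omega_{\rm eff}=1-\frac{2f}{v_0}.\tag{10}$$

The second then requires $\theta(1-\theta)f_\theta=0$. The fixed points are listed in Table I. If $f$ is a positive constant, every $\theta\in[0,1]$ gives one.

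**Table I.** Fixed points. The points **N** and **P** of [6] coincide in our variables, and its two critical lines form $\mathcal L$.

| Point | Location | Existence | $\omega_{\rm eff}$ |
|---|---|---|---|
| **M** | $\theta=0$ | $f(0)>0$ | $1-2f(0)$ |
| **N** | $\theta=1$ | $f(1)>0$ | $1-2f(1)/h$ |
| **Q** | $\theta=\theta_*$ | $0<\theta_*<1,\ f_*>0$ | $\omega_Q=1-2f_*/v_{*0}$ |
| $\mathcal L$ | $\Omega_1=\Omega_2=0$ | $\langle X,X\rangle=1$ | $1$ |

If a solution converges and $\Omega_A\to0$, the limit of $d\ln\Omega_A/d\ln a$ cannot be positive. With this in mind we examine the fixed points in turn.

- **Critical point M.** It can be the limit of a solution only if $f_\theta(0)\le0$.

- **Critical point N.** It can be a limit only if $f_\theta(1)\ge0$.

- **Critical point Q.** Let $r=\ln(U_2/U_1)$ and $Y=U_2/U=1/(1+e^{-r})$, and let $r_*$ correspond to $Y=\theta_*$. On every solution, (5) gives
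$$r'=2w\cdot p,\qquad r''=Uf_\theta(Y).\tag{11}$$
If $\Delta>0$, a solution with $r>r_*$ and $r'>0$ never tends to **Q**. So **Q** can attract a neighborhood only if $\Delta<0$.

- **Critical set $\mathcal L$.** A point of $\mathcal L$ can be a limit only if $v_1\cdot\xi\le0$ and $v_2\cdot\xi\le0$. If both inequalities are strict, then near that point $d\Omega_A/d\ln a\le-c\,\Omega_A$ with $c>0$, and $|dX/d\ln a|\le C(\Omega_1+\Omega_2)$. All sufficiently close solutions then converge to points of $\mathcal L$.

There are no other late-time behaviors.

**Result 1.** *For any kinetic form and any $\lambda$, $\mu$, every flat FRW solution with $H>0$ at some time expands to $a=\infty$, and $(X,\Omega_1,\Omega_2)$ converges to a fixed point of (7).*

*Proof.* Put $S=\int_0^\tau U\,d\tau$ and $\theta=S^{-1}\int_0^\tau YU\,d\tau\in[0,1]$. Integrating (5) gives

$$p=p(0)+S\,v(\theta).\tag{12}$$

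Hence $p_0\ge p_0(0)+hS$, so $X$ is bounded, and the constraint bounds $\Omega_A$. The orbit of (7) therefore exists up to $a=\infty$. A convergent orbit ends at a fixed point, so it remains to prove convergence.

Suppose first that $S$ is bounded. Then $p$ converges, and $\tau\to\infty$ because $d\tau=3\,d\ln a/p_0$. The function $U=p\cdot p$ converges and is integrable, so it tends to zero. The orbit converges to a point of $\mathcal L$.

Now let $S\to\infty$. If $Y$ converges, so does its mean $\theta$, and by (12) so does the orbit. By (11), this happens in two cases.

- If $f_\theta$ does not change sign in $(0,1)$, then $r$ is convex or concave, and so eventually monotone.
- If $f_\theta$ changes from negative to positive at $\theta_*$, then $(r-r_*)^2$ is convex. Being continuous, $r$ then has a limit in $[-\infty,\infty]$.

The remaining case is $\Delta<0$ with $0<\theta_*<1$. By (12),

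$$0<U/S^2=f_*-|\Delta|(\theta-\theta_*)^2+O(1/S).$$

Thus $f_*<0$ is impossible, and $f_*=0$ forces $\theta\to\theta_*$ and $\Omega_A\to0$.

If $f_*>0$, the plane spanned by $v_*$ and $w$ is nondegenerate. At late times we can write $p=W(v_*+\eta w)+p_\perp$, where $p_\perp$ is constant and orthogonal to this plane, $W-S$ is constant and $\eta$ is bounded. With $\sigma=\ln W$,

$$F\equiv\frac{U}{W^2}=f_*-|\Delta|\eta^2+(p_\perp\cdot p_\perp)e^{-2\sigma},\qquad
\frac{d\eta}{d\sigma}=Y-\theta_*-\eta,\qquad\frac{dr}{d\sigma}=\frac{2\Delta\eta}{F}.\tag{13}$$

We adapt the monotone function of [13] by setting $G=U_1^{1-\theta_*}U_2^{\theta_*}/W^2\le F$. From (5),

$$\frac{d\ln G}{d\sigma}=\frac{2(f_*-F)}{F}=\frac2F\Big[|\Delta|\eta^2-(p_\perp\cdot p_\perp)e^{-2\sigma}\Big].\tag{14}$$

A phantom field allows $p_\perp\cdot p_\perp>0$, so $G$ need not be monotone. However, (14) is negative only when $F>f_*$, and it is therefore at least $-2|p_\perp\cdot p_\perp|e^{-2\sigma}/f_*$. This is integrable, so $0<c\le G\le F\le C$.

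Integrating (14) now gives $\int\eta^2d\sigma<\infty$. By (13) the first two derivatives of $\eta$ are bounded. Barbalat's lemma gives $\eta\to0$ and $d\eta/d\sigma\to0$, and hence $Y\to\theta_*$. ∎

We now specialize to the hybrid model, and put

$$\ell=m^2-n^2,\qquad\gamma=b(m-n).\tag{15}$$

**Result 2.** *In the hybrid chameleon model, **Q** exists and attracts every expanding flat FRW solution if and only if*

$$\gamma\ge0,\qquad\ell\ge0,\qquad\gamma+\ell>\frac{1+\omega}{2}.\tag{16}$$

*Proof.* From (6), $f(0)=1-\ell$, $f(1)=h^2$ and $v_1\cdot v_2=h+\gamma$. Therefore

$$f_\theta(0)=2(\gamma+\ell+h-1),\qquad f_\theta(1)=-2\big(\gamma+h(1-h)\big).$$

The pairs $(v_1,v_2)$ and $(v_*,w)$ have the same Gram determinant, so

$$-f_*\Delta=\ell h^2+2\gamma h+\gamma^2 .\tag{17}$$

For $\gamma\ne0$, parametrize $\mathcal L=\{x^2-y^2=1\}$ by $\zeta=-b(x+y)\neq0$. Then

$$v_2\cdot\xi=h-\zeta,\qquad v_1\cdot\xi=\frac{\ell\zeta^2+2\gamma\zeta+\gamma^2}{2\gamma\zeta}.\tag{18}$$

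Assume (16). Then $f_\theta(0)>0>f_\theta(1)$ and $f_*>f(1)>0$. So **Q** exists, $\Delta<0$, and neither **M** nor **N** is a limit. If $\gamma>0$, the two quantities (18) cannot both be nonpositive. If $\gamma=0$, then $\ell>0$, so $b=0$ and $v_2\cdot\xi=h>0$. This excludes $\mathcal L$, and Result 1 leaves only **Q**.

Conversely, let **Q** attract every solution. Then $\Delta<0$, and $\theta_*>0$ gives $f_\theta(0)>0$, which is the third inequality in (16). Also, (17) is positive. If $\gamma<0$, both quantities (18) are negative for $\zeta$ slightly above $h$. If $\gamma>0>\ell$, both are negative for large $\zeta$. In either case an open set of solutions ends on $\mathcal L$, a contradiction. Finally, if $\gamma=0$, the third inequality gives $\ell>0$. ∎

For dust, (10) and (17) give

$$\omega_Q=-\frac{\gamma(4\gamma+1)}{3\gamma+\ell},\qquad
\Omega_2=\frac{(\gamma+\ell-\frac12)(4\gamma^2+4\gamma+\ell)}{(3\gamma+\ell)^2}.\tag{19}$$

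In the range (16), **Q** accelerates exactly when $\ell<12\gamma^2$, and it is phantom exactly when $\ell<4\gamma^2-2\gamma$. So, for dust with $\beta>0$, *the chameleon solution is a phantom global attractor if and only if*

$$0\le m+n<\tfrac23\beta^2(m-n)-\sqrt{\tfrac23}\,\beta .\tag{20}$$

In this range every expanding solution which has $\omega_{\rm eff}>-1$ at some time crosses the phantom divide. For example, $m=0.4$, $n=0.1$ and $\beta=2\sqrt6$ give $\omega_Q=-68/65$ and $\Omega_2\approx0.26$.

For the values $m=1.2$, $n=0.7$, $\beta=1$ used in [6], **Q** is a global attractor but is not phantom. Equation (19) gives $\omega_Q\approx-0.24$, and the version with $b=0$ gives $\omega_Q=0$. Neither agrees with the value $-1.1$ quoted there.

Both kinds of field are needed for a phantom scaling attractor in the theory (1). By (8), $\omega_Q<-1$ requires $\langle X,X\rangle<0$, while $\Delta<0$ requires $\langle\vec w,\vec w\rangle>0$.

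Moreover, the hybrid model has $\Omega_2=1$ and $\omega_{\rm eff}=\omega$ at **N**, however strong the coupling. Dust solutions starting near **N** thus have an arbitrarily long matter era before they approach **Q**. A matter era followed by accelerated scaling is impossible for a broad class of single-field models [21].

## IV. Dynamics without symmetry

We return to a general kinetic form and take the matter to be dust with four-velocity $u$. The full field equations are

$$\begin{aligned}
&{\rm Ric}=\langle d\Phi,d\Phi\rangle+(V+\tfrac12\rho)g+\rho\,u\otimes u,\qquad\Box\Phi=-\sqrt6(\lambda V+\mu\rho),\\
&\nabla_\nu(\rho u^\nu)=\rho\,u(\chi),\qquad\nabla_uu=-\nabla\chi-u(\chi)u .
\end{aligned}\tag{21}$$

Let $\Theta=\nabla_\nu u^\nu$. We define $X$ and $\Omega_A$ locally by replacing $H$ with $\Theta/3$ and $\dot\Phi$ with $u(\Phi)$. The local $\omega_{\rm eff}$ is the ratio of total mean pressure to total energy density in the dust frame.

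Initial data on a three-torus $\mathbb T^3$ consist of the induced metric, the second fundamental form, $\Phi$ and its normal derivative, $\rho$, and the dust velocity. They must satisfy the Einstein constraints. Near FRW data these can be solved algebraically for $\rho$ and the velocity, so the other data are free. Vorticity is allowed.

**Result 3.** *Suppose that **Q** exists, $\Delta<0$ and $\omega_Q<-1/3$. There is an integer $s$, depending only on the parameters, with the following property. Take any flat FRW solution on $\mathbb T^3$ which tends to **Q**, and any initial time with $H>0$. All smooth initial data sufficiently close to its data in $H^{s+1}$ have a smooth development on $\{T\ge0\}\times\mathbb T^3$, where $u(T)=\sqrt{3V}$. In this development:*

*(i) As $T\to\infty$, the quantities $X$, $\Omega_A$ and $\omega_{\rm eff}$ tend to their values at **Q**, uniformly and exponentially. Shear and vorticity, divided by $\Theta$, tend to zero in the same way.*

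*(ii) If $\omega_Q\ge-1$, all causal geodesics are future complete.*

*(iii) If $\omega_Q<-1$, every future inextendible timelike curve has finite length, and the scalar curvature diverges along it. If the FRW solution has $\omega_{\rm eff}>-1$ initially, the phantom divide is crossed on every dust world line.*

By Result 2, in the range (20) this applies to *every* expanding flat FRW solution of the hybrid model.

The proof uses a frame carried by the dust, as in [22], and a Maxwell-like form of the frame equations, as in [23]. Following the strategy of [24], we combine decay of the undifferentiated variables with a growing bound on their high derivatives. The additional difficulty is the scalar force. It accelerates the dust and so puts second derivatives of $\Phi$ into the gravitational equations. The variable $\Upsilon$ introduced below deals with them.

**Local existence.** The classical proof for dust [25] applies to (21). In harmonic coordinates, apply $u^\nu\partial_\nu$ to the first two equations and eliminate $u(\rho)$ using the third. This gives a diagonal system with the strictly hyperbolic principal operators $u^\nu g^{\alpha\beta}\partial_\nu\partial_\alpha\partial_\beta$ and $u^\nu\partial_\nu$.

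Give $g,\Phi,u,\rho$ the weights $3,3,2,1$, and their equations the weights $0,0,1,0$. Outside the principal parts, each unknown is differentiated fewer times than its weight minus the weight of the equation. Leray's theorem then gives a unique smooth local solution. The undifferentiated equations and $g(u,u)=-1$ propagate along $u$. The harmonic condition propagates because the total stress tensor is conserved.

From now on we only estimate actual solutions of (21), so we may use the constraints freely.

**Frame equations.** Let $e_0=u$, and let $e_1,e_2,e_3$ be an orthonormal triad orthogonal to $u$ and Fermi propagated along it. Write

$$\nabla_0e_0=\mathcal A_je_j,\quad\nabla_0e_j=\mathcal A_je_0,\quad\nabla_ie_0=K_{ij}e_j,\quad\nabla_ie_j=K_{ij}e_0+\Gamma_{ijk}e_k,$$

and put $\Gamma_{ijk}=\epsilon_{jkl}N_{il}$, $\Pi=e_0\Phi$, $P_i=e_i\Phi$. Then $\Theta=K_{ii}$, and $\mathcal A_i=-e_i\chi$ is linear in $P_i$. The trace-free part $\mathring K$ of $K$ contains the shear and the vorticity.

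Let $\mathcal O$ stand for the components of $\Gamma$ and $P$, and $*$ for a bilinear expression with constant coefficients. The components $R_{\alpha\beta\gamma\delta}=g(R(e_\alpha,e_\beta)e_\gamma,e_\delta)$ are

$$\begin{aligned}
R_{0i0j}&=e_0K_{ij}-e_i\mathcal A_j+K_{ik}K_{kj}+\mathcal O*\mathcal O,\\
R_{ijkl}&=e_i\Gamma_{jkl}-e_j\Gamma_{ikl}+K_{jk}K_{il}-K_{ik}K_{jl}+\mathcal O*\mathcal O,\\
R_{0ijk}&=e_0\Gamma_{ijk}+K_{il}\Gamma_{ljk}+K_{ij}\mathcal A_k-K_{ik}\mathcal A_j,\\
R_{jk0i}&=e_jK_{ki}-e_kK_{ji}+\mathring K*\mathcal O .
\end{aligned}\tag{22}$$

Since ${\rm Ric}_{ij}=R_{0i0j}+R_{kijk}$, equations (21) give

$$\begin{aligned}
e_0K_{ij}+\Theta K_{ij}&=(V+\tfrac12\rho)\delta_{ij}+e_i\mathcal A_j-e_k\Gamma_{ijk}+e_i\Gamma_{kjk}+\mathcal O*\mathcal O,\\
e_0\Pi+\Theta\Pi&=\sqrt6(\lambda V+\mu\rho)+e_iP_i+\mathcal O*\mathcal O,\\
e_0\rho&=\rho\,(e_0\chi-\Theta).
\end{aligned}\tag{23}$$

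**Symmetric form.** Write $\simeq$ for equality up to terms quadratic in $K,\Gamma,\Pi,P$ or linear in $V,\rho$. Then ${\rm Ric}\simeq0$. Define $\mathcal D$ and $\mathcal B$ by

$$R_{ijkl}=\epsilon_{iji'}\epsilon_{klj'}\mathcal D_{i'j'},\qquad R_{0ikl}=\epsilon_{klj}\mathcal B_{ij}.$$

By the pair symmetry of the curvature, $\mathcal D$ is symmetric. Contraction gives

$${\rm Ric}_{ij}=R_{0i0j}+\mathcal D_{ij}-\delta_{ij}\mathcal D_{kk},\qquad{\rm Ric}_{00}=-R_{0i0i},\qquad{\rm Ric}_{0l}=\epsilon_{ilj}\mathcal B_{ij}.$$

Hence $\mathcal D_{kk}\simeq0$, $R_{0i0j}\simeq-\mathcal D_{ij}$ and $\mathcal B_{ij}\simeq\mathcal B_{ji}$. On the other hand, (22) and $R_{0ijk}=R_{jk0i}$ give

$$\mathcal D_{ij}\simeq\epsilon_{ikl}e_kN_{lj},\qquad\mathcal B_{ij}\simeq e_0N_{ij},\qquad\mathcal B_{ji}\simeq\epsilon_{ikl}e_kK_{lj}.$$

The components ${\rm Ric}_{00}$ and ${\rm Ric}_{0i}$ give $e_0\Theta\simeq e_i\mathcal A_i$ and $e_jK_{ij}\simeq e_i\Theta$. The wave equation gives $e_0e_0\chi\simeq-e_i\mathcal A_i$. Commuting derivatives gives $e_i\mathcal A_j\simeq e_j\mathcal A_i$, $e_0\mathcal A_i\simeq-e_ie_0\chi$ and $e_0P_i\simeq e_i\Pi$. With $\Upsilon=\Theta+2e_0\chi$, these relations combine into

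$$\begin{aligned}
e_0K_{ij}&\simeq e_j\mathcal A_i-\epsilon_{ikl}e_kN_{lj},&\qquad e_0N_{ij}&\simeq\epsilon_{ikl}e_kK_{lj},\\
2e_0\mathcal A_i&\simeq e_jK_{ij}-e_i\Upsilon,& e_0\Upsilon&\simeq-e_i\mathcal A_i,\\
e_0\Pi&\simeq e_iP_i,& e_0P_i&\simeq e_i\Pi .
\end{aligned}\tag{24}$$

This system is symmetric. The signature of the kinetic form does not enter its principal part.

**Dimensionless variables.** Put $L=(3V)^{-1/2}$, and let a hat denote multiplication by $L$. Take spatial coordinates $x^\alpha$ constant along $u$, with $T=0$ on the initial slice. Then

$$Le_0=\partial_T,\qquad D_i\equiv Le_i=M_i\partial_T+E_i^\alpha\partial_\alpha ,$$

which defines $M_i$ and $E_i^\alpha$. Both $\ln L$ and $\psi=\chi+\ln L$ are affine functions of $\Phi$. So their derivatives $\partial_T$ and $D_i$ are linear in $\hat\Pi$ and $\hat P_i$ respectively.

Put $\mathcal K_{ij}=\hat K_{ij}-\delta_{ij}\partial_T\ln L$. The commutator $[e_0,e_i]=\mathcal A_ie_0-K_{ij}e_j$ becomes $[\partial_T,D_i]=-(D_i\psi)\partial_T-\mathcal K_{ij}D_j$. Applying it to $T$, $x^\alpha$ and $\Phi$ gives

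$$\begin{aligned}
\partial_TM_i&=-D_i\psi-\mathcal K_{ij}M_j,\qquad\partial_TE_i^\alpha=-\mathcal K_{ij}E_j^\alpha,\\
\partial_T\hat P_i&=D_i\hat\Pi-(D_i\psi)\hat\Pi-\mathcal K_{ij}\hat P_j .
\end{aligned}\tag{25}$$

With $q=(\hat\Theta,\sqrt{3/2}\,\hat\Pi)$ and $r=\ln(\rho/V)$, the last of equations (23) reads

$$\partial_Tr=2w\cdot q .\tag{26}$$

Let $Z=(\hat K,\hat N,\hat\Pi,\hat P,r,M,E)$, supplemented by the linear combinations $\hat{\mathcal A}$ and $\hat\Upsilon$ of its entries. Multiply (24) by $L^2$, and add (26) and the equations for $M$ and $E$. Since $L^2V=1/3$ and $L^2\rho=e^r/3$, we obtain

$$(B^0+M_iB^i)\,\partial_TZ+E_i^\alpha B^i\partial_\alpha Z=\mathcal F(Z).\tag{27}$$

Here $B^0$ and $B^i$ are constant symmetric matrices, $B^0$ is positive definite, and $\mathcal F$ is smooth. For small $M$ the system is symmetric hyperbolic. The slices of constant $T$ are then spacelike, since $g(\nabla T,\nabla T)=(|M|^2-1)/L^2$.

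A solution continues as long as $Z$ is bounded in $C^1$ and $M$ is small. Indeed, on a finite interval the energy estimates for (27) then bound all derivatives of $Z$, the field $\Phi$ stays bounded, and (25) keeps $E$ invertible. So the fields extend smoothly to the final slice, where local existence applies again.

**Decay along the world lines.** On the solution **Q** we have $\mathring K=N=P=M=0$ and

$$q_*=\frac{v_*}{\sqrt{(1-\theta_*)f_*}},\qquad e^{r_*}=\frac{\theta_*}{1-\theta_*},\qquad k_*\equiv v_1\cdot q_*>0 .$$

Let $\mathcal H=\partial_T\ln a=q_{*0}/3>0$. On **Q**, $L\propto a^{3(1+\omega_Q)/2}$ and $e^\chi\propto\rho a^3\propto a^{-3\omega_Q}$. Hence $\mathcal K_{ij}=\varepsilon\delta_{ij}$, where

$$\varepsilon=-\tfrac12(1+3\omega_Q)\mathcal H>0,\qquad\varepsilon+\partial_T\psi=(1-3\omega_Q)\mathcal H>0 .\tag{28}$$

This is where acceleration is used. Let $Z_*$ consist of the above values together with $E=0$. Then $\mathcal F(Z_*)=0$.

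Put $z=Z-Z_*$, and write $\approx$ for equality up to $O(|z|^2+\sum_i|D_iz|)$. Equations (23) give

$$\partial_Tq\approx v_1+e^rv_2-(v_1\cdot q)q,\qquad\partial_T(L\mathring K)\approx-k_*L\mathring K .\tag{29}$$

The identity $R_{0ijk}=R_{jk0i}$ gives

$$\partial_T\hat N\approx-\varepsilon\hat N+(\text{terms linear in }\hat P).\tag{30}$$

Equations (25), (26), (29) and (30) together say that $\partial_Tz\approx Jz$, where $J$ is a constant matrix acting on the independent entries of $z$. This matrix is block triangular, with the following diagonal blocks.

- The block of $L\mathring K$ is $-k_*$. The blocks of $\hat N$, $M$ and $E$ are $-\varepsilon$.

- The block of each $\hat P_i$ is $-\varepsilon$ minus a map of rank at most one, whose trace is $\partial_T\psi$. Its eigenvalues are negative by (28).

- The block of $(q,r)$ is
$$\partial_T\delta q=e^{r_*}v_2\,\delta r-k_*\delta q-(v_1\cdot\delta q)q_*,\qquad\partial_T\delta r=2w\cdot\delta q .$$
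Since $w\cdot q_*=0$ and $e^{r_*}w\cdot v_2=\theta_*\Delta$, the pair $(\delta r,w\cdot\delta q)$ obeys a closed system. Its characteristic equation is $\Lambda^2+k_*\Lambda+2\theta_*|\Delta|=0$. On the invariant subspace where this pair vanishes, the only possible eigenvalues are $-k_*$ and $-2k_*$.

Thus all eigenvalues of $J$ have negative real part.

The coefficients $M$ and $E$ of $D_i$ are themselves entries of $z$. Using (27) to bound $\partial_Tz$, we get $|D_iz|\le C\|z\|_{C^1}|z|$ for small $z$. Hence, at each point,

$$|\partial_Tz-Jz|\le C\|z\|_{C^1}|z| .$$

A quadratic Lyapunov function for $J$ now provides constants $\nu,\epsilon_0>0$, with $\nu$ depending only on $J$, such that

$$|z(T,x)|\le Ce^{-\nu(T-T_0)}|z(T_0,x)|\tag{31}$$

as long as $\|z\|_{C^1}\le\epsilon_0$ on $[T_0,T]$.

**High derivatives.** For small $z$, equation (27) can be written as

$$\partial_Tz+\mathcal C^\alpha(z)\partial_\alpha z=J_0z+\mathcal Q(z).$$

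Here $J_0$ is constant, $\mathcal C^\alpha(0)=0$, $\mathcal Q(z)=O(|z|^2)$, and $(B^0+M_iB^i)\mathcal C^\alpha$ is symmetric. For a spatial multi-index $I$ with $|I|\le s$, the Moser inequalities [26] give

$$\|[\partial^I,\mathcal C^\alpha(z)]\partial_\alpha z\|_{L^2}+\|\partial^I\mathcal Q(z)\|_{L^2}\le C_s\|z\|_{C^1}\|z\|_{H^s}.$$

Define

$$\mathcal E_s=\sum_{|I|\le s}\int(\partial^Iz)^{\mathsf T}(B^0+M_iB^i)\,\partial^Iz\;d^3x ,$$

which is equivalent to $\|z\|_{H^s}^2$. Differentiating and integrating by parts, we find

$$\frac{d\mathcal E_s}{dT}\le2\big(c_0+C_s\|z\|_{C^1}\big)\mathcal E_s .\tag{32}$$

The constant $c_0$ comes from $J_0$, which commutes with $\partial^I$. Therefore *$c_0$ does not depend on $s$*.

Fix $s$ so large that $\nu'=[\nu(s-3)-3(c_0+1)]/s$ is positive. Then decrease $\epsilon_0$ so that $C_s\epsilon_0\le1$. While $\|z\|_{C^1}\le\epsilon_0$, Sobolev embedding, interpolation, (31) and (32) give

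$$\|z\|_{C^1}\le C\|z\|_{H^3}\le C\|z\|_{L^2}^{1-3/s}\|z\|_{H^s}^{3/s}\le C'e^{-\nu'(T-T_0)}\|z(T_0)\|_{H^s}.\tag{33}$$

If $\|z(T_0)\|_{H^s}<\epsilon_0/(2C')$, the bound $\epsilon_0$ is never reached. The solution then exists for all $T\ge T_0$ and satisfies (33).

**Approach to the attractor.** Let $\bar Z(T)$ be the given FRW solution. It has $M=0$, $q=\xi/\sqrt{\Omega_1}$ and $E_i^\alpha=(L/a)\delta_i^\alpha$. Since it tends to **Q** and $\varepsilon>0$, it is defined for all $T\geq 0$ and $\bar Z\to Z_*$. Choose $T_0$ with $\|\bar Z(T_0)-Z_*\|_{H^s}<\epsilon_0/(4C')$.

For the perturbed data, choose the initial triad by orthonormalizing the projections of $\partial_\alpha$ orthogonal to $u$. Then $Z(0)$ is a smooth function of the data and their first derivatives, so it is close to $\bar Z(0)$ in $H^s$.

On the finite interval $[0,T_0]$, the usual energy estimate for (27) gives $\|Z-\bar Z\|_{H^s}\le C(T_0)\|Z(0)-\bar Z(0)\|_{H^s}$ when the right side is small. Sufficiently close data therefore reach $T_0$ with $\|z(T_0)\|_{H^s}<\epsilon_0/(2C')$. This proves global existence. It also proves (i), because the quantities listed there are smooth functions of $Z$ near $Z_*$.

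**The final state.** By (33), $\partial_T\ln L\to\frac32(1+\omega_Q)\mathcal H$ uniformly and exponentially. Since the slices are compact and spacelike, $T\to\infty$ along every future inextendible causal curve.

Let $\omega_Q\ge-1$, so that $L$ has a positive lower bound. Consider a causal geodesic with affine parameter $\varsigma$ and tangent $t^0e_0+t^ie_i$. It obeys

$$\frac{dt^0}{d\varsigma}=-t^0\mathcal A_it^i-K_{ij}t^it^j,\qquad\frac{dT}{d\varsigma}=\frac{t^0+M_it^i}{L}.$$

At late times $K_{ij}t^it^j\ge0$, so $d\ln t^0/dT\le2|\hat{\mathcal A}|$, which is integrable. Thus $t^0$ and $dT/d\varsigma$ are bounded, and $\varsigma\to\infty$. This proves (ii).

Let $\omega_Q<-1$, so that $L$ decays exponentially. Proper time along any timelike curve is at most $\int L(1-|M|^2)^{-1/2}dT<\infty$. Also $L^2R\to3(1-3\omega_Q)\mathcal H^2>0$, so $R\to\infty$.

Finally, by taking $T_0$ large and the data close, we keep $Z$ uniformly close to $\bar Z$ for all $T$. The total energy density is then positive, and $\omega_{\rm eff}$ is continuous. On each dust world line it starts above $-1$ and tends to $\omega_Q<-1$. This proves (iii). ∎

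Estimate (32) allows high derivatives to grow, so Result 3 is compatible with the growth of sub-horizon perturbations. The admissible size of the perturbation depends on the FRW solution, the initial time and the size of the torus.

## V. Summary

We have shown that every expanding flat Friedmann solution of the theory (1) converges to a fixed point, whatever the number and signature of the fields. In the hybrid chameleon model, the chameleon solution attracts all such solutions exactly under the conditions (16). For dust with $\beta>0$ it is a phantom global attractor exactly in the range (20). This range does not contain the example of [6].

Whenever the dust attractor accelerates, the solutions tending to it are stable under small perturbations without symmetry. In the range (20), the matter era, the phantom divide crossing and the final big rip with a constant matter fraction therefore follow from the field equations and persist in inhomogeneous universes.

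These results are classical and concern a single matter component. They do not address large inhomogeneities, the quantum instability of phantom fields [27], or agreement with observations.
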